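\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\D{\mathcal{D}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}

\title{Finding the only heavy coin with fewest flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran and Karp showed that tossing the coin with the largest likelihood ratio is an optimal way to find a heavy coin when the coins are independent. They asked what happens when exactly one of $n$ coins is heavy. For heads probabilities $1/2\pm\eps$, we prove that the same rule, stopped at posterior probability $1-\delta$, has \emph{exactly} the least expected number of tosses among all strategies that err no more often. This holds for all $\delta$ up to an explicit threshold of order $1/(1+\eps n)$ when $\eps$ is bounded away from $1/2$, and the order in $n$ is best possible. For heads probabilities $p\pm\eps$, under a mild condition, the rule is optimal for every $\delta$ up to a change in $\delta$ by a factor $1+O_p(\eps)$. For Brownian signals this loss disappears. This proves that ``follow the leader'' is optimal from the uniform prior in the scanning problem of Posner and Rumsey and of Zigangirov (1966), a question left open by Ernst, Rogers and Zhou.
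\end{abstract}

\section{Introduction}

Finding a heavy coin by adaptive tossing is among the simplest pure exploration problems for multi-armed bandits, and one of very few for which an exactly optimal strategy is known. Chandrasekaran and Karp \cite{CK} considered an infinite supply of coins, each heavy independently with the same probability. They proved that it is optimal always to toss a coin of largest likelihood ratio. Their proof uses the index theorem for Markov games \cite{DTW}, which needs a toss of one coin to say nothing about the others. Related work on quickest search \cite{LPXG,MTN} and on unknown parameters \cite{JHR} also assumes independence. Chandrasekaran and Karp named independence as a major limitation of their theorem and proposed the case of $n$ coins of which exactly one is heavy.

In continuous time this case is the \emph{scanning problem}, and the rule above is called \emph{follow the leader}. Posner and Rumsey \cite{PR} and Zigangirov \cite{Z} computed the mean time the rule takes to reach a given posterior probability. Its optimality was claimed there and in \cite{KY}, without a satisfactory proof. Ernst, Rogers and Zhou \cite{ERZ} found non-uniform priors for which the claim fails, and left the uniform prior open. Doerks, Ekstr\"om and Tolonen-Weckstr\"om \cite{DET} recently solved the version with a fixed time horizon, and they report that the fixed-confidence version remains unsolved.

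For discrete observations, Casta\~n\'on \cite{Cas} found optimal strategies for a fixed number of samples under a symmetry assumption. At fixed confidence, the case $n=2$, $p=1/2$ reduces to the theorem of Wald and Wolfowitz \cite{WW}. For $n\ge3$, the closest result we know is that of Cohen and Zhao \cite{CZ}. They give a strategy that is optimal up to a factor $1+o(1)$ as the error tends to zero with the other parameters fixed.

We prove exact and non-asymptotic optimality results for every $n$. In place of an index we use explicit potential functions. One ingredient is borrowed from regret minimization: Feldman's theorem on the two-armed bandit \cite{F}, which Rodman \cite{R} extended to many arms. Another is the usual Kullback--Leibler accounting of sequential design, which goes back to Chernoff \cite{Ch}.\\

\noindent{\bf Setting.} There are $n\ge2$ coins. One coin $\theta$, chosen uniformly at random, is \emph{heavy} and has heads probability $p+\eps$. The others are \emph{light} and have heads probability $p-\eps$. Here $q:=1-p$ and $0<\eps<\min\{p,q\}$. A strategy, possibly randomized, tosses coins adaptively, stops after $T$ tosses and names a coin. Its \emph{cost} is $\E T$, and its \emph{error} is the probability that the named coin is light. For $0<\delta<1-1/n$, let $\OPT(\delta)$ be the infimum of the costs of strategies with error at most $\delta$.

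The \emph{stopping condition} of \cite{CK} asks that the named coin always have posterior probability at least $1-\delta$ of being heavy. A strategy that meets it has error at most $\delta$, so $\OPT(\delta)$ bounds the cost of such strategies from below as well.

\subsection{Results}

Let $A_\delta$ be the algorithm of Section \ref{sec:alg}. It tosses a coin that is most likely to be heavy until the stopping condition holds. Our main result is its exact optimality, in the sense of Wald and Wolfowitz.

\begin{theorem}\label{thm:exact}
Let $p=1/2$, $\lambda:=(1+2\eps)/(1-2\eps)$ and
\[
\delta_0:=\Big(\frac{n}{n-1}+n(\lambda-1)\Big)^{-1}.
\]
For every $\delta\in(0,\delta_0]$, no strategy whose error is at most that of $A_\delta$ has smaller cost than $A_\delta$. Moreover, for every $\alpha\in(0,\err(A_{\delta_0})]$, the value $\OPT(\alpha)$ is attained by running $A_\delta$ with $\delta$ drawn at random from two values. The algorithm spends $O(1)$ time per toss.
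\end{theorem}

As $\eps\to0$, $\delta_0$ tends to $1-1/n$, the end of the meaningful range. Our second result covers general $p$ and every $\delta$. Put
\begin{gather*}
\Delta_H:=\log\frac{p+\eps}{p-\eps},\qquad \Delta_T:=\log\frac{q+\eps}{q-\eps},\qquad \Delta:=\Delta_H+\Delta_T,\\
D_1:=(p+\eps)\Delta_H-(q-\eps)\Delta_T,\qquad D_0:=(q+\eps)\Delta_T-(p-\eps)\Delta_H .
\end{gather*}
Thus $D_1$ and $D_0$ are the two Kullback--Leibler divergences between a heavy and a light coin.

\begin{theorem}\label{thm:general}
Suppose that $D_0\le(n-1)D_1$. This holds if $p\le1/2$, and also if $n\ge3$ and $\eps\le q/3$. Then for every $\delta\in(0,1-1/n)$,
\[
\OPT(\delta)\le\cost(A_\delta)\le\OPT(e^{-\Delta}\delta).
\]
Moreover, for fixed $p$ and all small $\eps$, uniformly in $n\ge3$ and $\delta\le1/2$,
\[
\cost(A_\delta)\le\OPT(\delta)+O\big((1+\delta n)/\eps\big).
\]
\end{theorem}

For comparison, the cost itself has order $(n+\log(1/\delta))/\eps^2$; see Lemma \ref{lem:cost} for $p=1/2$.

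In the scanning problem, one chooses a box $I_t\in[n]$ at each time $t\ge 0$ and observes $dY_t=\mu\mathbf 1\{I_t=\theta\}\,dt+dB_t$. Here $B$ is a standard Brownian motion, $\mu>0$, and $\theta$ is uniform. Cost and error are defined as before. In this model there is no loss and no restriction on $\delta$.

\begin{theorem}\label{thm:brownian}
In the scanning problem, for all $n\ge2$ and $\delta\in(0,1-1/n)$, every strategy with error at most $\delta$ satisfies
\[
\E T\ge\frac{2}{\mu^2}\left((1-2\delta)\log\frac{(n-1)(1-\delta)}{\delta}+\frac{n-2}{n-1}\,(n-1-n\delta)\right).
\]
Following the leader until its posterior probability reaches $1-\delta$ attains equality. In particular, this rule minimizes the expected time until some posterior probability reaches $1-\delta$.
\end{theorem}

One would like the same unrestricted statement for coins. It is false, both for the stopping condition and for the error criterion.

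\begin{theorem}\label{thm:limits}
Let $p=1/2$ and fix $\eps$.
\begin{enumerate}
\item For $n=3$ there are arbitrarily small $\delta$ for which some strategy meets the stopping condition at smaller cost than $A_\delta$.
\item There is $C=C(\eps)$ such that, whenever $C/n\le\delta\le1/C$, some strategy has the same error as $A_\delta$ and smaller cost.
\end{enumerate}
\end{theorem}

So for each fixed $\eps$, the range $\delta=O(1/n)$ in Theorem \ref{thm:exact} is sharp up to a constant factor.

\subsection{Algorithm}\label{sec:alg}

If coin $i$ has shown $h$ heads and $t$ tails, its likelihood ratio is $L_i:=e^{h\Delta_H-t\Delta_T}$. Let $S:=\sum_iL_i$. A \emph{leader} is a coin with largest $L_i$. The sampling rule below is that of \cite{CK,PR,Z}.

\begin{center}
\fbox{\parbox{5.4in}{
{\bf Algorithm $A_\delta$}
\begin{enumerate}
\item Set $L_i=1$ for every $i\in[n]$.
\item While $\max_iL_i<(1-\delta)S$: toss a leader $m$, and multiply $L_m$ by $e^{\Delta_H}$ on heads and by $e^{-\Delta_T}$ on tails.
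\item Name a leader.
\end{enumerate}}}
\end{center}

\section{Preliminaries}

Throughout, $N:=n-1$. By Bayes' theorem, the posterior probability that coin $i$ is heavy is $\pi_i=L_i/S$.

Let $Z$ be the likelihood ratio of one toss of a light coin. It equals $e^{\Delta_H}$ with probability $p-\eps$ and $e^{-\Delta_T}$ otherwise, so $\E Z=1$. For a function $f$ of $L=(L_1,\dots,L_n)$, define
\[
\D_mf(L):=\E f(L_1,\dots,L_mZ,\dots,L_n)-f(L).
\]
Linear functions satisfy $\D_mf=0$. Given the history, the probability of an outcome of coin $m$ is its probability for a light coin, multiplied by the ratio of the new $S$ to the old $S$. Therefore
\begin{equation}\label{eq:drift}
\text{a toss of coin $m$ changes $f(L)/S$ by $\D_mf(L)/S$ in conditional expectation.}
\end{equation}

We use the following result for Theorem \ref{thm:general} only.

\begin{theorem}[Feldman \cite{F}]\label{thm:feldman}
Consider two coins, one heavy and one light, with any prior on which is which. For every finite horizon, always tossing a coin with the larger posterior probability of being heavy minimizes the expected number of tosses of the light coin.
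\end{theorem}

By monotone convergence, the same rule is optimal for the infinite horizon. For $s,t>0$, let $w(s,t)$ be $s+t$ times the infinite-horizon optimum for the prior $(s,t)/(s+t)$.

\begin{lemma}\label{lem:w}
The function $w$ is nonnegative, symmetric, concave and homogeneous of degree one. It satisfies $\E w(sZ,t)-w(s,t)\ge-t$, with equality if $s\ge t$. For $s\ge t$,
\[
w(s,t)\le t\,\big(\log(s/t)+2+2\Delta_T\big)/D_0 .
\]
\end{lemma}
\begin{proof}
The function $w$ is an infimum of nonnegative linear functions of $(s,t)$, one for each strategy. This gives the first assertion. The second compares the optimum with tossing the first coin once and then continuing optimally. Equality for $s\ge t$ is Theorem \ref{thm:feldman}.

For the bound, let $y=\log(s/t)$. Let $V\ge0$ be the largest amount by which the log-likelihood ratio of the heavy coin ever falls below its starting value. The reciprocal of that ratio is a martingale, so $\Pr(V\ge z)\le e^{-z}$. By Wald's identity, a light coin needs at most $(z+\Delta_T)/D_0$ tosses in expectation to fall by more than $z$.

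If the heavy coin has weight $t$, the light coin is never tossed after falling by more than $y+V$. This contributes at most $t(y+1+\Delta_T)/D_0$. If the heavy coin has weight $s$, the light coin is tossed only if $V\ge y$, and never after falling by more than $V-y$. This contributes at most $se^{-y}(1+\Delta_T)/D_0=t(1+\Delta_T)/D_0$.
\end{proof}

\section{Correctness}

When $A_\delta$ stops, the named coin has $\pi_i\ge1-\delta$, so the stopping condition holds. That it stops in finite expected time is shown along with the bounds on its cost. We record here which states it can visit.

\begin{lemma}\label{lem:min}
At all times up to and including its stopping time, $A_\delta$ satisfies $\min_i\pi_i\ge e^{-\Delta}\delta/N$.
\end{lemma}
\begin{proof}
By induction, the second largest $L_i$ is at most $e^{\Delta_T}$ times the smallest. Indeed, tossing a leader never increases the second largest value, and it leaves the tossed coin at no less than $e^{-\Delta_T}$ times that value.

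Before any toss we have $\max_i\pi_i<1-\delta$. So the two largest posteriors exceed $\delta/N$, and all posteriors exceed $e^{-\Delta_T}\delta/N$. Heads increases the posterior of the tossed coin and multiplies the others by at least $e^{-\Delta_H}$. Tails multiplies the posterior of the tossed coin by at least $e^{-\Delta_T}$ and increases the others. The initial state satisfies the bound since $1/n>\delta/N$.
\end{proof}

Now let $p=1/2$. The \emph{level} $x_i$ of coin $i$ is its number of heads minus its number of tails, so $L_i=\lambda^{x_i}$. For $d\ge0$ and $1\le r\le N$, we say that the coins are in \emph{state} $(d,r)$ if a leader is $d$ levels above $r$ of the other coins and $d+1$ levels above the remaining $N-r$. We give this state the \emph{number} $s=dN+N-r$. The initial state $(0,N)$ has number $0$.

\begin{lemma}\label{lem:states}
Let $p=1/2$. Algorithm $A_\delta$ visits only the states $(d,r)$. There is $s^*=s^*(\delta)\ge1$ such that it stops at the first state with number at least $s^*$. That number lies in $[s^*,s^*+N-1]$, and the posterior odds of the named coin lie in $[(1-\delta)/\delta,\ \lambda(1-\delta)/\delta)$.
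\end{lemma}
\begin{proof}
Heads takes $s$ to $s+N$. Tails takes $s$ to $s-N$ if $d\ge1$, and to $s+1$ if $d=0$. The posterior odds of a leader are $\lambda^d/(r+(N-r)/\lambda)$. They increase strictly with $s$, and they are multiplied by $\lambda$ when $s$ increases by $N$. The claims follow.
\end{proof}

For $p=1/2$ the algorithm can therefore sweep through the coins cyclically, tossing each until it falls one level below where it stood at the start of the sweep. Maintaining $S$ as well takes $O(1)$ arithmetic operations per toss.

\section{Optimality of the Algorithm}\label{sec:opt}

In this section $p=1/2$. Write
\[
a:=\tfrac12+\eps,\qquad b:=\tfrac12-\eps,\qquad \eta:=1-\frac1\lambda,\qquad \tau:=\frac1{2\eps}=\frac{\lambda+1}{\lambda-1}.
\]
Then $a\eta=b(\lambda-1)=a-b=1/\tau$. Under $\D_m$, the level $x_m$ goes up with probability $b$ and down with probability $a$.

We construct a function $U$ of $x\in\mathbb Z^n$ with two properties. First, $U/S$ gains at most one per toss in expectation, and exactly one when a leader is tossed. Second, $U/S$ is bounded below by an affine function of $\max_i\pi_i$, with equality wherever $A_\delta$ can stop. The difficulty is that $A_\delta$ can stop in $N$ different states. We therefore build a family of functions with $N-1$ free parameters, all having the first property, and then choose the parameters to obtain the second.

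Let $v_1\ge\dots\ge v_N\ge0$ have sum $1$. Put $t_k:=\sum_{i\ge k}v_i$ for $1\le k\le n$, and $t_0:=1$. Thus $t_1=1$ and $t_n=0$. For $\ell\in\mathbb Z$, let
\[
n_\ell:=\#\{i:x_i\ge\ell\},\qquad M_\ell:=\sum_i(L_i-\lambda^\ell)^+,\qquad K_\ell:=\sum_i(x_i-\ell)^+ .
\]
Define
\begin{align*}
G&:=\tau\sum_{\ell\in\mathbb Z}\Big(t_{n_\ell}M_\ell+\eta\lambda^\ell\sum_{i=1}^{n_\ell}t_i\Big),\\
W_0&:=\tau\sum_{i<j}\min(L_i,L_j)\,\big(|x_i-x_j|+\tau\big),\\
U&:=G-W_0+\frac{\tau N}{\lambda-1}\,S .
\end{align*}
The series converges: its terms vanish for $\ell>\max_ix_i$ and are geometric for $\ell\le\min_ix_i$.

If $x_i-x_j=y\ge0$, summing geometric series gives
\[
\sum_{x_j<\ell\le x_i}\eta\lambda^\ell(x_i-\ell)-\sum_{\ell\le x_j}\eta\lambda^\ell=\frac{L_i+L_j}{\lambda-1}-L_j(y+\tau).
\]
Adding this over all pairs, we obtain a second expression for $U$:
\begin{equation}\label{eq:U}
U=\tau\sum_{\ell}\Big(t_{n_\ell}M_\ell+\eta\lambda^\ell\Big[(n-n_\ell)K_\ell+\sum_{i=1}^{n_\ell}(t_i-i+1)\Big]\Big).
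\end{equation}
Raising all levels by one multiplies $U$ by $\lambda$. It is also clear from \eqref{eq:U} that
\begin{equation}\label{eq:growth}
|U|/S=O_{n,\eps}\big(1+\max_ix_i-\min_ix_i\big).
\end{equation}

\subsection{Proof of Optimality}

\begin{lemma}\label{lem:drift}
For every $x\in\mathbb Z^n$ and every coin $m$, we have $\D_mU\le S$, with equality if $m$ is a leader.
\end{lemma}
\begin{proof}
Let $u=x_m$. Consider the term of $W_0$ for the pair $\{m,i\}$, and let $y=|x_m-x_i|$. Its value after the toss has expectation
\begin{align*}
&\tau L_i\big(y-(a-b)+\tau\big)&&\text{if }x_m>x_i,\\
&\tau L_m\big(a(y-1+\tau)+b(y+1+\tau)\big)&&\text{if }x_m<x_i,\\
&2b\tau L_m(1+\tau)=\tau L_m(\tau-1/\tau)&&\text{if }x_m=x_i .
\end{align*}
In each case the expected change is $-\min(L_m,L_i)$. Hence
\begin{equation}\label{eq:W0}
\D_mW_0=-\sum_{i\ne m}\min(L_m,L_i)=-(S-L_m-M_u).
\end{equation}
It remains to show that $\D_mG\le L_m+M_u$, with equality for a leader. We examine the terms of $G/\tau$ one level at a time. Let $k=n_u$ and $k'=n_{u+1}$, so that $k'\le k-1$.

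For $\ell>u+1$ the term does not change. For $\ell<u$, the count $n_\ell$ does not change and $M_\ell$ is affine in $L_m$, so the expected change is zero.

At level $u$, heads increases $M_u$ by $(\lambda-1)\lambda^u$, and tails lowers $n_u$ by one. The expected change is
\[
b\,t_k(\lambda-1)\lambda^u+a\big((t_{k-1}-t_k)M_u-\eta\lambda^ut_k\big)=a\,(t_{k-1}-t_k)M_u .
\]
At level $u+1$, heads raises $n_{u+1}$ by one, and tails has no effect. The expected change is
\begin{equation}\label{eq:up}
b\big((t_{k'+1}-t_{k'})M_{u+1}+(\lambda-1)\lambda^ut_{k'+1}\big).
\end{equation}

If $m$ is a leader, then $k'=0$ and $M_u=M_{u+1}=0$. So $\D_mG=\tau b(\lambda-1)\lambda^u=L_m$, as required.

Otherwise $k'\ge1$. Since $v$ is nonincreasing, $t_{k'+1}\le1-k'v_{k'}$. Also $M_u=M_{u+1}+k'(\lambda-1)\lambda^u$. So \eqref{eq:up} is at most $(a-b)L_m-bv_{k'}M_u$. Using $v_{k-1}\le v_{k'}\le1$, we conclude that
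\[
\D_mG\le L_m+\tau(av_{k-1}-bv_{k'})M_u\le L_m+v_{k'}M_u\le L_m+M_u .\qedhere
\]
\end{proof}

We now choose $v$. Fix $\delta\le\delta_0$, and let $(g,r)$ be the state with number $s^*(\delta)$. For $j\ge0$, put $\sigma_j:=(\lambda^j-1)/\eta$. The odds in state $(g,r)$ are at most $\lambda^{g+1}/N$, so
\[
\lambda^{g+1}\ge N(1-\delta_0)/\delta_0=1+(\lambda-1)nN .
\]
Therefore
\begin{equation}\label{eq:sigma}
\sigma_g=\frac{\lambda^{g+1}-\lambda}{\lambda-1}\ge nN-1\ge\frac{(N-1)(N+4)}2 ,
\end{equation}
and $\sigma_g\ge nN-1>0$. Set $j_k:=g$ for $1\le k\le r$ and $j_k:=g+1$ for $r<k\le N$.

\begin{lemma}\label{lem:weights}
There are $v_1\ge\dots\ge v_N\ge0$ with sum $1$, and a constant $c$, such that
\[
\sigma_{j_k}v_k+j_k+k-t_{k+1}=c\qquad(1\le k\le N).
\]
\end{lemma}
\begin{proof}
For a parameter $\xi\ge0$, define $v_N,v_{N-1},\dots,v_1$ in turn by
\[
\sigma_{j_k}v_k=\sigma_{j_N}\xi+(j_N-j_k)+(N-k)+\sum_{i>k}v_i .
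\]
The required equations then hold with $c=\sigma_{j_N}\xi+j_N+N$. The right side is nonnegative and nonincreasing in $k$, while $\sigma_{j_k}$ is nondecreasing. So $v_1\ge\dots\ge v_N=\xi\ge0$.

The sum $\sum_kv_k$ is continuous in $\xi$ and tends to infinity with $\xi$. It is therefore enough to show that the sum is at most $1$ at $\xi=0$. There $v_N=0$. If $k<N$ and $\sum_{i>k}v_i\le1$, then $v_k\le(N-k+2)/\sigma_g$. Since $\sum_{k=1}^{N-1}(N-k+2)=(N-1)(N+4)/2$, downward induction and \eqref{eq:sigma} show that every partial sum is at most $1$.
\end{proof}

\begin{lemma}\label{lem:stop}
With this choice of $v$ and $c$, there is a constant $\kappa$ such that
\[
U+\tau cS\ge\kappa\max_iL_i\qquad\text{for all }x\in\mathbb Z^n .
\]
Equality holds in every state whose number lies in $[s^*,s^*+N]$.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\max_ix_i=0$. Only the levels $\ell=-j\le0$ then contribute to \eqref{eq:U}. Keeping only the contribution of one leader,
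\begin{equation}\label{eq:MK}
M_{-j}\ge1-\lambda^{-j}=\eta\lambda^{-j}\sigma_j,\qquad K_{-j}\ge j .
\end{equation}
These quantities have nonnegative coefficients in \eqref{eq:U}. Since $S=\sum_\ell\eta\lambda^\ell n_\ell$, we get
\begin{equation}\label{eq:levels}
\frac U\tau+cS\ge\sum_{j\ge0}\eta\lambda^{-j}h_j(n_{-j}),\qquad
h_j(k):=\sigma_jt_k+(n-k)j+\sum_{i=1}^k(t_i-i+1)+ck .
\end{equation}
Equality holds in every state $(d,r')$. Indeed, \eqref{eq:MK} is tight for $j\le d$, and for $j>d$ we have $n_{-j}=n$, so both coefficients vanish.

We minimize each $h_j$ separately over $\{1,\dots,n\}$. By Lemma \ref{lem:weights}, for $1\le k\le N$,
\[
h_j(k+1)-h_j(k)=c-(\sigma_jv_k+j+k-t_{k+1})=(\sigma_{j_k}-\sigma_j)v_k+(j_k-j).
\]
As $v_k\ge0$, this has the sign of $j_k-j$. So the set of minimizers of $h_j$ is
\[
\begin{array}{ll}
\{1\}&\text{for }j<g,\\
\{1,\dots,r+1\}&\text{for }j=g,\\
\{r+1,\dots,n\}&\text{for }j=g+1,\\
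\{n\}&\text{for }j>g+1 .
\end{array}
\]
Put $\kappa:=\tau\sum_{j\ge0}\eta\lambda^{-j}\min_kh_j(k)$. The series converges because $h_j(n)$ does not depend on $j$. The inequality now follows from \eqref{eq:levels}.

The states with numbers in $[s^*,s^*+N]$ are $(g,r')$ with $r'\le r$ and $(g+1,r')$ with $r'\ge r$. In state $(d,r')$, the count $n_{-j}$ is $1$ for $j<d$, is $r'+1$ for $j=d$, and is $n$ for $j>d$. In each of these states, $n_{-j}$ therefore minimizes $h_j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Consider any strategy of finite cost. By \eqref{eq:drift} and Lemma \ref{lem:drift}, $U/S$ minus the number of tosses is a supermartingale. By \eqref{eq:growth}, $|U|/S=O(1+T)$ up to time $T$, so optional stopping applies. With Lemma \ref{lem:stop}, it gives
\begin{equation}\label{eq:line}
\E T\ \ge\ \E\,\frac{U(x(T))}{S(x(T))}-\frac{U(0)}n\ \ge\ \kappa\,\E\max_i\pi_i(T)-\tau c-\frac{U(0)}n .
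\end{equation}

Let $A^{(s)}$ denote the algorithm that tosses leaders until the state number is at least $s$, so that $A_\delta=A^{(s^*)}$. For $A^{(s)}$ the supermartingale is a martingale. Moreover $U/S$ is bounded on the finitely many states visited, so $A^{(s)}$ has finite cost. Both $A^{(s^*)}$ and $A^{(s^*+1)}$ stop at numbers in $[s^*,s^*+N]$. For both, then, \eqref{eq:line} holds with equality throughout, and $\E\max_i\pi_i(T)$ is one minus the error.

We check that $\kappa>0$. Lemma \ref{lem:stop} at $x=0$ gives $\tau c+U(0)/n\ge\kappa/n$. Hence
\[
0<\cost(A_\delta)\le\kappa\big(1-\err(A_\delta)-1/n\big),
\]
and the last factor is positive.

A strategy with error at most $\alpha$ has $\E\max_i\pi_i(T)\ge1-\alpha$. So \eqref{eq:line} yields
\[
\OPT(\alpha)\ge\cost(A_\delta)+\kappa\,\big(\err(A_\delta)-\alpha\big)\qquad\text{for every }\alpha .
\]
Taking $\alpha=\err(A_\delta)$ proves the first assertion. The bound is also attained by every random choice between $A^{(s^*)}$ and $A^{(s^*+1)}$. Each $s\ge s^*(\delta_0)$ equals $s^*(\delta)$ for some $\delta\le\delta_0$, and the error of $A^{(s)}$ tends to $0$ as $s\to\infty$. These mixtures therefore realize every $\alpha\in(0,\err(A_{\delta_0})]$. The time per toss was discussed after Lemma \ref{lem:states}.
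\end{proof}

\section{Number of Coin Tosses}

We return to general $p$ and assume that $\gamma:=1-D_0/(ND_1)\ge0$. The idea is to split the cost into two parts. The first is determined by the final posterior. The second is a multiple of the number of tosses of light coins, which tossing leaders keeps as small as possible. Define
\[
J(\pi):=\frac1N\sum_{i<j}(\pi_i-\pi_j)\log\frac{\pi_i}{\pi_j},\qquad
W(\pi):=\sum_{i<j}w(\pi_i,\pi_j),\qquad
\Phi:=\frac J{D_1}-\gamma W .
\]
The function $\Phi$ is symmetric and convex on the open simplex, and $W$ is bounded there by Lemma \ref{lem:w}. Let $\pi^\delta:=(1-\delta,\delta/N,\dots,\delta/N)$, let $\pi(0)$ be the uniform vector, and put
\[
F(\delta):=\Phi(\pi^\delta)-\Phi(\pi(0)).
\]

\begin{lemma}\label{lem:F}
Let $0<\delta<1-1/n$.
\begin{enumerate}
\item Every strategy of finite cost satisfies $\E T\ge\E\Phi(\pi(T))-\Phi(\pi(0))$, with equality if it tosses only leaders.
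\item $\OPT(\delta)\ge F(\delta)$.
\item A strategy that tosses only leaders, and keeps $\min_i\pi_i\ge\delta/N$ up to and including time $T$, has cost at most $F(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_1$ and $T_0$ count the tosses of the heavy coin and of light coins, and let $X_i=\log L_i$. The conditional expectation of $X_\theta-\frac1N\sum_{j\ne\theta}X_j$ given the history is $J(\pi)$. So Wald's identity gives $\E J(\pi(T))=D_1\E T_1+D_0\E T_0/N$, that is,
\begin{equation}\label{eq:split}
\E T=\E J(\pi(T))/D_1+\gamma\,\E T_0 .
\end{equation}
By \eqref{eq:drift} and Lemma \ref{lem:w}, a toss of coin $m$ lowers $W(\pi)$ in expectation by at most $\sum_{j\ne m}\pi_j$, with equality if $m$ is a leader. This sum is the conditional probability that coin $m$ is light. Hence $\E T_0\ge W(\pi(0))-\E W(\pi(T))$, with equality if only leaders are tossed. This proves part 1.

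For part 2, suppose that the error is $\alpha\le\delta$. Permute $\pi(T)$ so that the named coin comes first and the others follow in uniformly random order. The resulting vector has mean $\pi^\alpha$, so $\E\Phi(\pi(T))\ge\Phi(\pi^\alpha)$ by Jensen's inequality. The function $\alpha\mapsto\Phi(\pi^\alpha)$ is convex and is least at the uniform vector, where $\alpha=1-1/n$. Thus $\Phi(\pi^\alpha)\ge\Phi(\pi^\delta)$.

For part 3, the set $\{\pi:\min_i\pi_i\ge\delta/N\}$ is the convex hull of the permutations of $\pi^\delta$. So $\Phi\le\Phi(\pi^\delta)$ on it. Apply part 1 to $\min(T,t)$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\delta'=e^{-\Delta}\delta$. By Lemmas \ref{lem:min} and \ref{lem:F},
\[
F(\delta)\le\OPT(\delta)\le\cost(A_\delta)\le F(\delta')\le\OPT(\delta').
\]

For the additive bound we estimate $F(\delta')-F(\delta)$. Let $\delta\le1/2$ and $B=\log(N(1-\delta)/\delta)$, so that $\delta B\le1+\delta n$. From $J(\pi^\delta)=(1-n\delta/N)B$ we get
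\[
J(\pi^{\delta'})-J(\pi^\delta)\le2\Delta(1+\delta B).
\]
The function $\alpha\mapsto W(\pi^\alpha)$ is concave and nonnegative, so $W(\pi^{\delta'})\ge e^{-\Delta}W(\pi^\delta)$. By Lemma \ref{lem:w},
\[
W(\pi^\delta)-W(\pi^{\delta'})\le\Delta\,W(\pi^\delta)\le\Delta\,\delta\big(B+n(1+\Delta_T)\big)/D_0 .
\]
For fixed $p$ we have $\Delta=O(\eps)$ and $D_0,D_1=\Theta(\eps^2)$. This gives $F(\delta')-F(\delta)=O((1+\delta n)/\eps)$.

It remains to check the two sufficient conditions. We have
\[
D_1=\int_{-\eps}^{\eps}\frac{(\eps-z)\,dz}{(p+z)(q-z)},\qquad D_0=\int_{-\eps}^{\eps}\frac{(\eps+z)\,dz}{(p+z)(q-z)} .
\]
If $p\le1/2$, pairing $z$ with $-z$ gives $D_0\le D_1$. If $p>1/2$, the denominator varies by a factor of at most $(q+\eps)/(q-\eps)$. So $D_0\le2D_1$ when $\eps\le q/3$.
\end{proof}

\subsection{Brownian Signals}

Strategies here may be weak solutions, as in \cite{ERZ,DET}. We use one known fact about following the leader \cite{ERZ}: the rule exists as a weak solution, and when it starts from the uniform prior, the $n-1$ smallest posterior probabilities are equal at all times.

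\begin{proof}[Proof of Theorem \ref{thm:brownian}]
Let $D=\mu^2/2$. The log-likelihood ratio of box $i$ is $X_i(t)=\int_0^t\mathbf 1\{I_s=i\}(\mu\,dY_s-D\,ds)$. While box $i$ is observed, $X_i$ has drift $D$ if $i=\theta$ and drift $-D$ otherwise. So \eqref{eq:split} holds whenever $\E T<\infty$, with $D_0=D_1=D$ and $\gamma=1-1/N$, where $T_0$ is now the time spent on boxes other than $\theta$.

In the definition of $W$, take
\[
w(s,t):=\min(s,t)\,\big(2+|\log(s/t)|\big)/D .
\]
Direct differentiation shows that $w$ is $C^2$ on $(0,\infty)^2$ and that $Ds^2\partial_s^2w=-\min(s,t)$. It is symmetric and homogeneous of degree one, hence concave, and $W$ is bounded on the simplex.

While box $m$ is observed, the posterior satisfies $d\pi=\mu\pi_m(\mathbf e_m-\pi)\,d\widehat B$. Here $\mathbf e_m$ is the $m$th unit vector and $\widehat B$ is the innovation Brownian motion. By homogeneity, the Hessian of $W$ annihilates $\pi$. So It\^o's formula gives $W(\pi)$ the drift
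\[
D\pi_m^2\,\partial_m^2W=-\sum_{j\ne m}\min(\pi_m,\pi_j)\ge-\sum_{j\ne m}\pi_j ,
\]
with equality if $m$ is a leader. As before, $\E T_0\ge W(\pi(0))-\E W(\pi(T))$, with equality when only leaders are observed. Hence all three parts of Lemma \ref{lem:F} hold in this model.

Until it stops, following the leader keeps $\min_i\pi_i=(1-\max_i\pi_i)/N\ge\delta/N$. Its error is $\delta$. By parts 2 and 3 of the lemma, its cost is $F(\delta)=\OPT(\delta)$.

Finally, with $B=\log(N(1-\delta)/\delta)$,
\[
J(\pi^\delta)=(1-n\delta/N)B,\qquad DW(\pi^\delta)=\delta(B+n),\qquad DW(\pi(0))=N .
\]
Thus $DF(\delta)=(1-2\delta)B+\gamma(N-n\delta)$, which is the stated bound.
\end{proof}

\subsection{Limits of Optimality}

Let $p=1/2$ again, so that $\gamma=1-1/N$, and keep the notation of Section \ref{sec:opt}. We first compute the cost of $A_\delta$.

\begin{lemma}\label{lem:cost}
Let $\alpha=\err(A_\delta)$ and $B_\lambda=\log_\lambda(N(1-\delta)/\delta)$. Then
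\[
\Big|\cost(A_\delta)-\tau(1-2\alpha)B_\lambda-\frac{\gamma\tau^2}2\big(n(1-\alpha)-1\big)-\E Q\Big|\le2\tau ,
\]
where $Q$ is a function of the final state $(d,r)$ that satisfies
\[
\frac{\delta\,r(N-r)}{2\lambda N}\le Q\le\delta n .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:W0}, part 1 of Lemma \ref{lem:F} holds with $W_0/S$ in place of $W$. Here $D_1=(\log\lambda)/\tau$. So the cost is the expectation, in the final state, of the sum over all pairs of
\[
\tau\Big(\frac{\pi_i}N-\pi_j\Big)(x_i-x_j)+\frac{\gamma\tau^2}2(\pi_i-\pi_j),
\]
each pair being ordered so that $x_i\ge x_j$.

Number the coins so that $\pi_1\ge\pi_2\ge\cdots$. By Lemma \ref{lem:states}, $\delta/\lambda\le1-\pi_1\le\delta$, and $|x_1-x_j-B_\lambda|\le2$ for $j>1$. The pairs containing coin $1$ therefore contribute
\[
\tau(2\pi_1-1)B_\lambda+\gamma\tau^2(n\pi_1-1)/2
\]
to within $2\tau$, and $\E\pi_1=1-\alpha$. The other pairs contribute
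\[
Q=r(N-r)\,\pi_2\,(1+1/\lambda)\,\frac n{2N}.
\]
The bounds on $Q$ follow from $r\pi_2\le\delta$ and $\pi_2\ge\delta/(\lambda N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
For part 1, let $n=3$ and choose $\delta$ so that $s^*(\delta)$ is the number of the state $(g,1)$. We let $g\to\infty$. From either of the states $(g,2)$ and $(g-1,1)$, the algorithm stops as soon as the leader makes a net gain of one level.

We claim that the remaining cost from both states is $\tau+o(1)$. If the leader is heavy, this gain takes $\tau$ tosses on average, and the leader first falls to a tie with probability $O(\lambda^{-g})$. The leader is light with probability $O(\lambda^{-g})$, and it then gains a level or falls to a tie within $O(g)$ expected tosses. The remaining cost from any state is $O(g)$, by Lemma \ref{lem:drift} and \eqref{eq:growth}. The claim follows.

Now modify $A_\delta$ on its first visit to $(g,2)$, which occurs with positive probability: toss a coin other than the leader once, and then resume. Tails leads to $(g,1)$, where the stopping condition holds. Heads has probability $b+o(1)$ and leads to $(g-1,1)$. The remaining cost becomes $1+b\tau+o(1)=a\tau+o(1)$. For large $g$ this is less than $\tau+o(1)$.

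For part 2, constants may depend on $\eps$. Take $C$ large, and note that $n\ge C^2$. We first show that $\E Q\ge c_1\delta n$ for some $c_1>0$. Consider the first sweep, in which the $i$th coin is tossed in states with $r=n-i$.
\begin{itemize}
\item With probability at least $1/3$, the position of the heavy coin gives $r\in[N/4,3N/4]$.
\item Independently, with probability $1-1/\lambda$, the heavy coin never falls below level $0$.
\item An earlier light coin can end the search only if its likelihood ratio reaches $N(1-\delta)/(\lambda\delta)$. These ratios are martingales of mean one, so this happens for some earlier coin with probability at most $\lambda\delta/(1-\delta)\le1/2$.
\end{itemize}
Hence the final state has $r\in[N/4,3N/4]$ with probability at least $(1-1/\lambda)/6$. The bound on $\E Q$ follows from Lemma \ref{lem:cost}.

We compare $A_\delta$ with a strategy that sometimes gives up at once, a device known from noisy binary search (see, e.g., \cite{GP}). Fix $K\ge\max\{\lambda,2/c_1\}$. With a suitable probability, name a random coin without tossing, and otherwise run $A_{\delta/K}$. Since $\delta/K\le\alpha:=\err(A_\delta)<1-1/n$, the probability can be chosen to make the error exactly $\alpha$.

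The quantity $n(1-\alpha)-1$ is affine in the error and vanishes for a random guess. So by Lemma \ref{lem:cost}, the new strategy costs at most
\[
\tau\big(B_\lambda+\log_\lambda(2K)\big)+\frac{\gamma\tau^2}2\big(n(1-\alpha)-1\big)+\frac{\delta n}K+2\tau .
\]
The saving over $A_\delta$ is thus at least $c_1\delta n/2-2\tau\delta B_\lambda-O(1)$. Since $\delta B_\lambda=O(1+\delta\log n)$, $\delta n\ge C$ and $n\ge C^2$, the saving is positive when $C$ is large.
\end{proof}

\section{Discussion}

With exactly one heavy coin, tossing a leader is exactly optimal for symmetric coins in the range of Theorem \ref{thm:exact}, and for Brownian signals without restriction. Relabelling the coins at random makes the cost and error of any strategy independent of the position of the heavy coin. The optimality results therefore hold for a worst-case position too.

Some cases are not solved exactly. For coins under the literal stopping condition of \cite{CK}, for $p\ne1/2$, and for $\delta>\delta_0$, we prove only the near-optimality of Theorem \ref{thm:general}. Theorem \ref{thm:limits} shows that in the first and third cases an exact solution must in general differ from $A_\delta$. The hypothesis $D_0\le(n-1)D_1$ also cannot be dropped. When it fails, Cohen and Zhao \cite{CZ} achieve cost asymptotic to $(n-1)\log(1/\delta)/D_0$ by tossing the runner-up, while \eqref{eq:split} gives $A_\delta$ the larger cost $(1+o(1))\log(1/\delta)/D_1$. A natural next question is whether Theorems \ref{thm:exact} and \ref{thm:brownian} extend to finding one heavy coin when exactly $k$ of the $n$ coins are heavy.

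\end{document}
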